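\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{tA}{Theorem \ref{thm:closed}}
\newtheorem*{tB}{Theorem \ref{thm:socle}}
\newtheorem*{tC}{Theorem \ref{thm:limit}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{claim}[thm]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gl}{gl}

\title{Closed formulas for ADE and Coxeter theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

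\begin{document}

\begin{abstract}
We give one closed formula for the primary genus-zero invariants of all simple singularities and, more generally, for the polynomial WDVV potential of every finite Coxeter group. Each invariant is a sum over the vertices of the Coxeter graph. The proof extracts the polynomial potential from the logarithmic potential of the root system. A sum of the same shape evaluates the ADE classes against $\lambda_g\lambda_{g-1}$ in every genus, and the classes themselves are obtained as explicit sums over stable graphs.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We have two aims. One is to write down the genus-zero theory of every simple singularity, and of every finite Coxeter group, in closed form. The other is to carry the resulting formula to higher genus. We state the formulas first, since they only require the eigenvectors of a graph, and afterwards describe the degeneration that produces them.

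Witten's $r$-spin theory is the case $A_{r-1}$ of the ADE series of cohomological field theories (CohFTs) constructed by Fan, Jarvis and Ruan \cite{FJR}. In genus zero these theories belong to a larger family, the Saito--Dubrovin Frobenius manifolds of irreducible finite Coxeter groups $W$ \cite{Saito,Dub96}. Each has a polynomial potential $F$ solving the WDVV equations. Its Taylor coefficients $w(v_1,\dots,v_n)$ are the \emph{genus-zero invariants} of $W$.

Let $h$ be the Coxeter number, let $I$ be the vertex set of the Coxeter graph, and let $\eps\colon I\to\{\pm1\}$ take opposite values on adjacent vertices. Write $H_m\subseteq H=\C^I$ for the eigenspace of the adjacency matrix with eigenvalue $2\cos(\pi m/h)$, and let $p\in H_1$ be the positive eigenvector of length one. We identify the state space with $H$ in such a way that $p$ is the unit and $m$ plays the role of the monodromy at a marked point. The theory is normalized in Notation \ref{not:normal}; in type $A$ this is Witten's normalization.

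\begin{tA}
Let $W$ be any irreducible finite Coxeter group, let $n\ge3$, and let $v_i\in H_{m_i}$. If $\sum_im_i=(n-2)(h+1)$, then
\[
w(v_1,\dots,v_n)=\frac{(n-3)!}{h^{n-3}}\sum_{a\in I}\eps(a)^n\,\frac{v_1(a)\cdots v_n(a)}{p(a)^{n-2}}.
\]
Otherwise the invariant is zero.
\end{tA}

In type $A$, closed formulas were found by Pandharipande, Pixton and Zvonkine \cite[Thm.~2]{PPZ19}, using representations of $\mathfrak{sl}_2$, and by Cavalieri, Kelly and Silversmith \cite{CKS}, whose piecewise-polynomial formula was the starting point for this paper. In types $A$ and $D$ there are also explicit flat coordinates \cite{NY}. The exceptional potentials have been computed one group at a time \cite{DLZ,Zuber,Abriani}. The potential of $E_8$ has 140 terms, and Theorem \ref{thm:closed} gives each coefficient as a sum over eight vertices. Satake \cite{Satake} and Konishi and Minabe \cite{KM} describe $F$ uniformly through the Taylor coefficients of the flat basic invariants of $W$, which must be found first. Feigin and Veselov \cite{FV} single out the lack of a simple explicit potential as the one drawback of these Frobenius manifolds. To our knowledge Theorem \ref{thm:closed} is the first closed formula valid for all $W$.

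The formula explains why the Pasquier algebra of the Coxeter graph occurs as a quantum product. This had been checked case by case \cite{LW,DLZ,Zuber}, and Zuber asked for a direct reason. It also extends to all $W$ the vanishing of $r$-spin invariants with some $m_i\le n-3$ \cite{PPZ19,CKS}, and it reduces nonnegativity of all invariants to a condition on that algebra. These statements form Theorem \ref{thm:structure}.

When $W$ is of type ADE, the theory consists of classes $\Omega_{g,n}(v_1,\dots,v_n)\in H^*(\Mbar_{g,n})$ in all genera. We compute these classes as explicit graph sums in Theorem \ref{thm:class}, extending the type $A$ formula of \cite{PPZ19}. Their integrals against the product $\lambda_g\lambda_{g-1}$ of Hodge classes collapse to a single sum over $I$.

\begin{tB}
Let $W$ be of type ADE, let $g\ge1$ and $2g-2+n>0$, and let $v_i\in H_{m_i}$. If $\sum_im_i=(n-1)(h+1)+2g-1$, then
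\[
\int_{\Mbar_{g,n}}\lambda_g\lambda_{g-1}\,\Omega_{g,n}(v_1,\dots,v_n)
=\frac{|B_{2g}|}{2^g(2g)!}\cdot\frac{(2g-3+n)!}{h^{2g-3+n}}\sum_{a\in I}\eps(a)^{n-1}\frac{v_1(a)\cdots v_n(a)}{p(a)^{2g-2+n}}.
\]
Otherwise the integral is zero.
\end{tB}

\noindent Here $B_{2g}$ is a Bernoulli number. This evaluation appears to be new even for Witten's classes.

Both formulas come from the root system $\Phi$. There is a second solution of WDVV attached to $W$, the logarithmic potential
\[
F_\star(x)=\frac12\sum_{\alpha\in\Phi_+}\alpha(x)^2\log\alpha(x).
\]
Dubrovin's almost duality \cite{Dub04} relates $F_\star$ to $F$, but the relation involves the flat basic invariants and the inverse of the Euler field. We show that both complications disappear in a scaling limit.

\begin{tC}[Restated]
Let $q$ be a suitably scaled eigenvector of a Coxeter element with eigenvalue $e^{-2\pi i/h}$. Grade the reflection representation by the degrees of $W$, using the eigenspaces of that element. Then $F(y)$ is the component of weight $2h+2$ in the Taylor series of $F_\star(q+y)$.
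\end{tC}

The idea of grading Taylor expansions at $q$ is Satake's \cite{Satake}. He applies it to the basic invariants, and we apply it to sums over roots, whose expansions are explicit. Theorem \ref{thm:socle} arises in the same way from $\sum_\alpha\alpha^{2-2g}$.

Section \ref{sec:background} collects the results we quote on Coxeter groups and CohFTs. Section \ref{sec:roots} expresses the product in terms of roots, and the roots in terms of the graph. The scaling limit is taken in Section \ref{sec:limit}. Sections \ref{sec:closed} and \ref{sec:structure} contain the genus-zero formula and its consequences, and Section \ref{sec:higher} treats higher genus.

\section{The Coxeter and ADE theories}\label{sec:background}

This section fixes conventions. The group $A_1$ gives the trivial CohFT, and we assume from now on that $W$ has rank $N\ge2$.

\subsection{Coxeter graphs}
Let $V$ be the complexified reflection representation, with invariant bilinear form $(\,,)$. We regard roots as linear functions on $V$, scale all of them so that $(\alpha,\alpha)=2$, and write $\alpha^\sharp\in V$ for the vector dual to $\alpha$. The simple roots are $\alpha_a$ for $a\in I$. The \emph{adjacency matrix} is
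\[
A_{ab}=2\delta_{ab}-(\alpha_a,\alpha_b).
\]
An edge with label $k$ thus contributes $2\cos(\pi/k)$. In type ADE this is the ordinary adjacency matrix of the Dynkin diagram.

\begin{fact}[{\cite[Ch.~V, \S6]{Bourbaki}, \cite{Steinberg}}]\label{fact:cox}
There are $Nh$ roots. We have $H=\bigoplus_{m=1}^{h-1}H_m$, and $\dim H_m$ is the number of basic invariants of $W$ of degree $m+1$. The space $H_1$ is spanned by a vector $p$ with positive entries.
\end{fact}

We take $\sum_ap(a)^2=1$. Multiplication by $\eps$ anticommutes with $A$, so it exchanges $H_m$ and $H_{h-m}$. A vector in $H_m$ is called \emph{homogeneous}, of \emph{monodromy} $m$ and \emph{weight} $h+1-m$. The weights are therefore the degrees of $W$, and they lie between $2$ and $h$.

\subsection{The Frobenius manifold}
On a vector space graded by weight, let $D_\tau$ act by $\tau^d$ in weight $d$. A function or covariant tensor $C$ has weight $d$ if $D_\tau^*C=\tau^dC$.

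\begin{fact}[{\cite{Saito}, \cite[Lectures 3, 4]{Dub96}, \cite[Lecture 5]{Dub99}}]\label{fact:frob}
Suitable homogeneous basic invariants identify $V/W$ with a graded vector space $T$, so that the quotient map $\rho\colon V\to T$ satisfies $\rho(\tau x)=D_\tau\rho(x)$. The space $T$ is a Frobenius manifold with the following properties.
\begin{enumerate}
\item The metric $\eta$ is constant of weight $h+2$. The potential $F$ is a polynomial of weight $2h+2$, and the product is given by $\eta(X\circ Y,Z)=\partial_X\partial_Y\partial_ZF$. The unit $e$ spans the part of $T$ of weight $h$.
\item The Euler field $E$ is the image of the vector field $x/h$ on $V$. Let $U$ be multiplication by $E$. Away from the mirrors of $W$, the operator $U$ is invertible and $\eta(U^{-1}X,Y)$ pulls back to the form $(\,,)$.
\item The eigenvalues $u_1,\dots,u_N$ of $U$ are generically distinct. Where they are distinct they are local coordinates, the fields $\partial_i=\partial/\partial u_i$ are the primitive idempotents, and $E=\sum_iu_i\partial_i$.
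\item Let $\mu$ act by $m/h-1/2$ in weight $h+1-m$. Regard a linear function on $V$ as a multivalued function on $T$, and let $\varphi(s)\in T^*$ be its differential at $t-se$. Then
\begin{equation}\label{eq:GM}
\varphi'(s)\,\bigl(U(t)-s\bigr)=\varphi(s)\,\bigl(\tfrac12-\mu\bigr).
\end{equation}
\end{enumerate}
The structure is unique up to replacing $(e,\circ,\eta)$ by $(ke,\,k^{-1}\circ,\,k^{-1}\eta)$ with $k\in\C^*$.
\end{fact}

After a dilation of $V$, this replacement amounts to multiplying $\eta$ by a constant. The operator $\mu$ is skew for $\eta$. From (1) and (2) we get
\begin{equation}\label{eq:U}
U(t+se)=U(t)+s,\qquad D_\tau^{-1}\,U(D_\tau t)\,D_\tau=\tau^h\,U(t),
\end{equation}
and the product is invariant under translation by $e$.

\begin{definition}
The \emph{genus-zero invariants} of $W$ are $w(v_1,\dots,v_n)=\partial_{v_1}\cdots\partial_{v_n}F(0)$, for $n\ge3$ and $v_i\in T$.
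\end{definition}

If $v_i$ has weight $h+1-m_i$, the invariant vanishes unless the weights add up to $2h+2$. This is the condition $\sum_im_i=(n-2)(h+1)$.

\subsection{Properties of ADE classes}
Suppose that $W$ is of type $A_{r-1}$, $D_N$, $E_6$, $E_7$ or $E_8$. Consider the FJRW theory, with maximal diagonal symmetry group, of $x^r$, $x^{N-1}y+y^2$, $x^3+y^4$, $x^3+xy^3$ or $x^3+y^5$ respectively.

\begin{fact}[\cite{FJR,FFJMR}]\label{fact:FJRW}
Up to scaling the metric, this theory is a CohFT $\Omega$ with unit on $(T,\eta,e)$ satisfying $\int_{\Mbar_{0,n}}\Omega_{0,n}=w$. If $v_i$ has weight $h+1-m_i$, then $\Omega_{g,n}(v_1,\dots,v_n)$ has complex degree
\begin{equation}\label{eq:degree}
\frac{(h-2)(g-1)+\sum_i(m_i-1)}{h}.
\end{equation}
\end{fact}

Multiplying $\eta$ by $k$ multiplies $\Omega_{g,n}$ by $k^{1-g}$, so nothing is lost by fixing a normalization. Let $\pi_k$ forget $k$ marked points. For $t\in T$ the \emph{shifted} CohFT is
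\[
\Omega^t_{g,n}(v_1,\dots,v_n)=\sum_{k\ge0}\frac1{k!}\,\pi_{k*}\Omega_{g,n+k}(v_1,\dots,v_n,t,\dots,t).
\]
By \eqref{eq:degree} the sum is finite, and its part of degree \eqref{eq:degree} is the term $k=0$. The degree-zero part $\omega^t$ of $\Omega^t$ is the topological field theory of the product at $t$. If that product is semisimple, with primitive idempotents $\partial_i$, then $\omega^t_{g,n}(\partial_i,\dots,\partial_i)=\eta(\partial_i,\partial_i)^{1-g}$, and $\omega^t_{g,n}$ vanishes on mixed insertions. For $n=0$ one sums these values over $i$.

\begin{fact}[{Givental--Teleman \cite{Giv01,Teleman}; see \cite[Secs.~2, 3]{PPZ15}}]\label{fact:teleman}
Suppose that the product at $t$ is semisimple. There is a unique series $K(z)=1+K_1z+K_2z^2+\cdots$ of endomorphisms of $T$ with
\begin{equation}\label{eq:K}
[K_{k+1},U(t)]=K_k\,(k-\mu)\qquad(k\ge0),
\end{equation}
and
\begin{equation}\label{eq:graphs}
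\Omega^t_{g,n}(v_1,\dots,v_n)=\sum_\Gamma\frac{1}{|\Aut\Gamma|}\,{\gl_\Gamma}_*(\mathrm{Cont}_\Gamma).
\end{equation}
The sum runs over stable graphs of genus $g$ with $n$ legs, and $\gl_\Gamma$ is the gluing map. The class $\mathrm{Cont}_\Gamma$ is the contraction of
\begin{itemize}
\item the vector $K(\psi_i)v_i$ on the $i$th leg;
\item the bivector $\bigl(\eta^{-1}-(K(\psi')\otimes K(\psi''))\eta^{-1}\bigr)/(\psi'+\psi'')$ on each edge;
\item the form $\sum_k\frac1{k!}\pi_{k*}\,\omega^t_{g',n'+k}$ at each vertex of genus $g'$ and valence $n'$, with $\psi\cdot(e-K(\psi)e)$ inserted at each of the $k$ forgotten points.
\end{itemize}
\end{fact}

Our $K$ is the inverse of the $R$-matrix of \cite{PPZ15}, and \eqref{eq:K} is equivalent to their recursion $[R_{k+1},U]=(k+\mu)R_k$.

\section{Root realizations}\label{sec:roots}

We now prepare two translations. The first turns sums over roots into sums over $I$. The second writes the product as a sum over roots.

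\subsection{Roots and eigenvectors}
Let $c_\pm$ be the product of the simple reflections at the vertices with $\eps=\pm1$, and let $c=c_+c_-$. Put $\xi=e^{-\pi i/h}$, and fix a square root of $-2$. The next lemma is a form of the classical description of the Coxeter element \cite{Steinberg}.

\begin{lemma}\label{lem:iota}
There is a linear isomorphism $\iota\colon H\to V$, and a labeling of $\Phi$ by the pairs $(a,l)\in I\times\Z/2h\Z$ with $(-1)^l=-\eps(a)$, such that for all $v\in H_m$
\begin{equation}\label{eq:iota}
\alpha_{a,l}(\iota v)=\sqrt{-2}\;\xi^{ml}\,v(a),\qquad c(\iota v)=\xi^{2m}\,\iota v.
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in H_m$ and $z=\xi^m$, so that $Av=(z+z^{-1})v$. Write $[X,Y]$ for the vector on which $\alpha_a$ takes the value $Xv(a)$ if $\eps(a)=1$, and $Yv(a)$ if $\eps(a)=-1$. Then
\[
c_-[X,Y]=[X+(z+z^{-1})Y,\,-Y],\qquad c_+[X,Y]=[-X,\,Y+(z+z^{-1})X].
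\]
Hence $c[z^{-1},-1]=c_+[-z,1]=z^2[z^{-1},-1]$. Define $\iota v=\sqrt{-2}\,[z^{-1},-1]$. The map $\iota$ is injective on each $H_m$ and sends different $H_m$ to different eigenspaces of $c$, so it is an isomorphism.

Put $\alpha_{a,2k-1}=\alpha_a\circ c^k$ if $\eps(a)=1$, and $\alpha_{a,2k}=-\alpha_a\circ c^k$ if $\eps(a)=-1$. These are roots and satisfy \eqref{eq:iota}. Since $p$ is positive, the value $\alpha_{a,l}(\iota p)$ determines $l$ modulo $2h$. The remaining values then determine $a$. We have produced $Nh$ distinct roots, and so all of them.
\end{proof}

\begin{notation}
We identify $H$ with $V$ through $\iota$, which grades $V$ by weight. Let $q=hp$. By \eqref{eq:iota}, no root vanishes at $q$. For $g\ge0$ put
\[
S_g(v_1,\dots,v_n)=\sum_{\alpha\in\Phi_+}\frac{\alpha(v_1)\cdots\alpha(v_n)}{\alpha(q)^{2g-2+n}}.
\]
\end{notation}

\begin{cor}\label{cor:sum}
Let $v_i\in H_{m_i}$, and put $J=\bigl(\sum_im_i-(2g-2+n)\bigr)/h$. If $J\notin\Z$, then $S_g(v_1,\dots,v_n)=0$. If $J\in\Z$, then
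\begin{equation}\label{eq:sum}
S_g(v_1,\dots,v_n)=\frac{(-1)^{J+g-1}}{2^g\,h^{2g-3+n}}\sum_{a\in I}\eps(a)^J\,\frac{v_1(a)\cdots v_n(a)}{p(a)^{2g-2+n}}.
\end{equation}
Moreover $(v,v')=\sum_a\eps(a)v(a)v'(a)$, and this form has weight $h+2$.
\end{cor}

\begin{proof}
The summand of $S_g$ is even in $\alpha$, so $S_g$ is half the sum over $\Phi$. The root $\alpha_{a,l}$ contributes
\[
(-2)^{1-g}\,h^{2-2g-n}\,\xi^{Jhl}\,p(a)^{2-2g-n}\,v_1(a)\cdots v_n(a).
\]
For fixed $a$, the sum of $\xi^{Jhl}$ over the $h$ allowed values of $l$ is $h(-\eps(a))^J$ if $J\in\Z$, and zero otherwise. This proves the first two statements. By Schur's lemma and a trace computation, $\sum_{\alpha\in\Phi_+}\alpha(v)\alpha(v')=h\,(v,v')$. The last statement is therefore the case $g=0$, $n=2$.
\end{proof}

\begin{cor}\label{cor:involution}
There is an involution $a\mapsto a'$ of $I$ such that $\eps(a')=(-1)^h\eps(a)$, and $v(a')=(-1)^{m-1}v(a)$ for all $v\in H_m$.
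\end{cor}

\begin{proof}
Write $-\alpha_{a,l}=\alpha_{a',l'}$. Evaluating at $p$ gives $l'=l+h$, which is the first identity. Evaluating at $v$ gives the second. The second identity shows that $a'$ depends only on $a$, and that $a''=a$.
\end{proof}

\subsection{The logarithmic product}
Call $t\in T$ \emph{general} if $U(t)$ has distinct eigenvalues and the line $t+\C e$ misses the image of every intersection of two mirrors. The other points lie in a proper Zariski-closed subset $Z\subset T$ that is invariant under translation by $e$.

By Fact \ref{fact:frob}(2), $\det U$ is a nonzero multiple of the squared Jacobian of $\rho$, hence of $\prod_{\alpha\in\Phi_+}\alpha^2$. Suppose that $x_0$ lies on the mirror $\alpha=0$ and that $\rho(x_0)$ is general. Then exactly one eigenvalue $u_i$ vanishes at $\rho(x_0)$, and near $x_0$
\begin{equation}\label{eq:local}
u_i=f\,\alpha^2,
\end{equation}
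where $f$ is holomorphic, nonvanishing, and invariant under the reflection in $\alpha$. Such points $x_0$ contain a dense Zariski-open subset of every mirror. Indeed, \eqref{eq:U} shows that no component of the hypersurface $\det U=0$ is invariant under translation by $e$, so none is a component of $Z$.

The following is Dubrovin's almost duality for Coxeter groups \cite{Dub04}. We give a proof, which also fixes the constant.

\begin{prop}\label{prop:dual}
At a point $x\in V$ lying on no mirror,
\[
\eta\bigl(U^{-2}(X\circ Y),Z\bigr)=\sum_{\alpha\in\Phi_+}\frac{\alpha(X)\alpha(Y)\alpha(Z)}{\alpha(x)}.
\]
\end{prop}

\begin{proof}
By Fact \ref{fact:frob}(2) it suffices to show that
\begin{equation}\label{eq:star}
U^{-1}(X\circ Y)=\sum_{\alpha\in\Phi_+}\frac{\alpha(X)\alpha(Y)}{\alpha(x)}\,\alpha^\sharp .
\end{equation}
Near a point $x_0$ as in \eqref{eq:local}, the left side is the tensor $\sum_j du_j^2\otimes\partial_j/u_j$. The functions $z=\alpha\sqrt f$ and $u_j$, $j\ne i$, are coordinates on $V$ near $x_0$. The terms with $j\neq i$ are holomorphic, and the $i$th term is $2\,dz^2\otimes\partial_z/z$.

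The reflection in $\alpha$ changes the sign of $z$ and fixes the other coordinates. On the mirror we therefore have $dz=\sqrt f\,d\alpha$ and $\partial_z=\alpha^\sharp/(2\sqrt f)$. So the polar part of the left side of \eqref{eq:star} is $d\alpha^2\otimes\alpha^\sharp/\alpha$.

The difference of the two sides of \eqref{eq:star} is thus holomorphic outside a subset of codimension two, and hence on all of $V$. Both sides are invariant under dilations, which multiply all the $u_j$ by a common constant. The components of the difference are then entire functions, homogeneous of degree $-1$, and they vanish.
\end{proof}

\section{Limiting structure at a Coxeter eigenvector}\label{sec:limit}

Let $\zeta=e^{2\pi i/h}$. By \eqref{eq:iota} we have $D_\zeta=\zeta c$ on $V$. Therefore
\begin{equation}\label{eq:equivariant}
\rho\circ D_\zeta=D_\zeta\circ\rho .
\end{equation}
Since $D_\zeta$ fixes $q$, it fixes $\rho(q)$. So $\rho(q)$ has weight $h$, and it is nonzero because $\rho^{-1}(0)=\{0\}$.

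\begin{notation}\label{not:normal}
We normalize the Frobenius structure by requiring $e=\rho(q)$. As $q$ lies on no mirror, the equation
\[
\rho\bigl(q+y(t)\bigr)=e+t
\]
defines a germ of biholomorphism $y\colon(T,0)\to(V,0)$. We write $j\colon T\to V$ for its differential at $0$.
\end{notation}

\begin{thm}\label{thm:limit}
The map $j$ is a graded isometry with $j(e)=p$. Use it to identify $T$ with $V=H$. Let $v_1,\dots,v_n$ be homogeneous of total weight $d$, with $n\ge3$.
\begin{enumerate}
\item If $d<2h+2$, then $S_0(v_1,\dots,v_n)=0$.
\item If $d=2h+2$, then $w(v_1,\dots,v_n)=(-1)^{n-3}(n-3)!\,S_0(v_1,\dots,v_n)$.
\end{enumerate}
In particular, $F(y)$ is the component of weight $2h+2$ of $F_\star(q+y)$.
\end{thm}

We begin by showing that the change of coordinates $y$ becomes linear in a scaling limit. This is equivalent to Satake's characterization of the flat invariants \cite{Satake}.

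\begin{lemma}\label{lem:linear}
The family $y_\tau=D_\tau^{-1}\circ y\circ D_\tau$ extends holomorphically to $\tau=0$, and $y_0=j$. The map $j$ is a graded isometry.
\end{lemma}

\begin{proof}
By \eqref{eq:equivariant} and uniqueness of the local inverse, $y$ commutes with $D_\zeta$. Consider the component of $y$ with values in weight $d$. Each monomial in its Taylor series has positive weight, congruent to $d$ modulo $h$. As $d\le h$, that weight is at least $d$. Hence $y_\tau$ extends to $\tau=0$, and $y_0$ is a polynomial map that fixes the origin and commutes with every $D_\tau$. A linear monomial has weight at most $h$, so all linear terms of $y$ survive in $y_0$. Thus $j$ is graded and is the linear part of $y_0$.

By Fact \ref{fact:frob}(2) and \eqref{eq:U}, the pullback of $(\,,)$ by $y$ is $\eta\bigl((1+U(t))^{-1}X,Y\bigr)$. Both $\eta$ and $(\,,)$ have weight $h+2$. Using \eqref{eq:U} again, the pullback of $(\,,)$ by $y_\tau$ is
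\[
\eta\bigl((1+\tau^hU(t))^{-1}X,\,Y\bigr).
\]
At $\tau=0$ this says that $y_0$ is a local isometry between two constant nondegenerate metrics. It preserves their Levi-Civita connections, so it is affine. Hence $y_0=j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Differentiating $\rho\bigl((1+s)^{1/h}q\bigr)=(1+s)e$ at $s=0$ gives $j(e)=q/h=p$.

Consider the germ of cubic tensor on $(V,0)$ given by
\[
C=\sum_{\alpha\in\Phi_+}\frac{d\alpha^{3}}{\alpha(q+y)}=\sum_{d}C_d,
\]
where $C_d$ is its component of weight $d$. By Proposition \ref{prop:dual}, the pullback of $C$ to $T$ is $\eta\bigl((1+U(t))^{-2}(X\circ Y),Z\bigr)$. Pull this back by $D_\tau$. Since $y\circ D_\tau=D_\tau\circ y_\tau$, and since $\eta(X\circ Y,Z)$ has weight $2h+2$, we obtain
\begin{equation}\label{eq:scaled}
\sum_d\tau^d\;y_\tau^*C_d=\tau^{2h+2}\,\eta\bigl((1+\tau^hU(t))^{-2}(X\circ Y),\,Z\bigr).
\end{equation}
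Let $d_0$ be minimal with $C_{d_0}\neq0$. By Lemma \ref{lem:linear}, the lowest term on the left of \eqref{eq:scaled} is $\tau^{d_0}j^*C_{d_0}$. Comparing with the right side gives
\[
d_0=2h+2,\qquad (j^*C_{2h+2})(X,Y,Z)=\partial_X\partial_Y\partial_ZF .
\]
Finally, the value of $\partial_{v_4}\cdots\partial_{v_n}C(v_1,v_2,v_3)$ at the origin is $(-1)^{n-3}(n-3)!\,S_0(v_1,\dots,v_n)$. If the $v_i$ have total weight $d$, only $C_d$ contributes to it. This proves (1) and (2). The last sentence of the theorem follows because $C$ is the third derivative of $F_\star(q+y)$, and monomials of degree at most two have weight at most $2h$.
\end{proof}

From now on $T=V=H$, with $e=p$ and $\eta(v,v')=\sum_a\eps(a)v(a)v'(a)$.

\section{Explicit genus-zero formula}\label{sec:closed}

\begin{thm}\label{thm:closed}
Let $n\ge3$ and $v_i\in H_{m_i}$. If $\sum_im_i=(n-2)(h+1)$, then
\begin{equation}\label{eq:closed}
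w(v_1,\dots,v_n)=\frac{(n-3)!}{h^{n-3}}\sum_{a\in I}\eps(a)^n\,\frac{v_1(a)\cdots v_n(a)}{p(a)^{n-2}},
\end{equation}
and otherwise the invariant is zero. Equivalently, $h^{-3}F(ht)$ is the component of weight $2h+2$ of
\[
-\frac12\sum_{a\in I}\bigl(p(a)-\eps(a)t(a)\bigr)^2\log\Bigl(1-\frac{\eps(a)t(a)}{p(a)}\Bigr).
\]
\end{thm}

\begin{proof}
Combine Theorem \ref{thm:limit}(2) with \eqref{eq:sum} for $g=0$ and $J=n-2$. The second form follows because the coefficient of $z^n$ in $-\frac12(1-z)^2\log(1-z)$ is $(n-3)!/n!$ for $n\ge3$.
\end{proof}

\begin{ex}\label{ex:A}
For $A_{r-1}$ we have $h=r$ and $I=\{1,\dots,r-1\}$. Take $\eps(a)=(-1)^{a-1}$ and $e_m(a)=\sqrt{2/r}\,\sin(\pi ma/r)$, so that $p=e_1$ and $\eps e_m=e_{r-m}$. For $v_i=e_{m_i}$, the sum in \eqref{eq:closed} is
\[
\frac2r\sum_{a=1}^{r-1}Q\Bigl(\frac{\pi a}r\Bigr),\qquad Q(\theta)=\sin^2\theta\,\prod_{i=1}^n\frac{\sin((r-m_i)\theta)}{\sin\theta}.
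\]
The even trigonometric polynomial $Q$ has degree $2(r+2-n)<2r$, so this equals $\frac2\pi\int_0^\pi Q\,d\theta$. By Weyl's integration formula it is the dimension of the $\mathfrak{sl}_2$-invariants in $\bigotimes_i\mathrm{Sym}^{r-1-m_i}\C^2$. Comparison with \cite[Thm.~2]{PPZ19} shows that Notation \ref{not:normal} is Witten's normalization. Thus \eqref{eq:closed} is the invariant $w_r(\vec m)$ of \cite{CKS}.
\end{ex}

\begin{ex}
For $D_N$ we have $h=2N-2$. Number the long chain $1,\dots,N-2$, call the two remaining vertices $\pm$, and take $\eps(1)=1$. For odd $m$ put
\[
e_m(a)=\frac2{\sqrt h}\sin\frac{\pi ma}h,\qquad e_m(\pm)=\frac1{\sqrt h}\sin\frac{\pi m}2 .
\]
One more eigenvector $e_*\in H_{N-1}$ is supported on the fork, with $e_*(\pm)=\pm1/\sqrt2$. Invariants without $e_*$ equal those of $A_{h-1}$, as one sees by folding the sum in Example \ref{ex:A} under $a\mapsto h-a$. By symmetry and weight, a nonzero invariant containing $e_*$ contains it exactly twice. Then only the fork contributes. Whenever the weights add up to $2h+2$, we get
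\[
w(e_*,e_*,e_{m_3},\dots,e_{m_n})=(-1)^N\,\frac{(n-3)!}{(-h)^{n-3}}.
\]
\end{ex}

\begin{ex}
For the icosahedral group, $h=10$. Let $\phi$ be the golden ratio and $\gamma=\sqrt{1+\phi^2}$. The graph is a path with $A_{12}=\phi$ and $A_{23}=1$, and we take $\eps=(1,-1,1)$. The eigenvectors are $p=(\phi,\gamma,1)/(\sqrt2\gamma)$, $v=(-1,0,\phi)/\gamma$ and $\eps p$, of weights $10$, $6$ and $2$. The only sum in \eqref{eq:closed} not given by orthonormality is $\sum_av(a)^3/p(a)=\sqrt2$. For $t=xp+yv+z\eps p$ we find
\[
h^{-3}F(ht)=\frac{x^2z}2+\frac{xy^2}2+\frac{\sqrt2\,y^3z^2}6+\frac{y^2z^5}{10}+\frac{z^{11}}{990}.
\]
The substitution $(x,y,z)=(2t_0,\sqrt2\,t_4,t_8)$ turns this into four times the known potential \cite[(1.11)]{Zuber}.
\end{ex}

\begin{remark}
By \cite[Sec.~3.2]{CKS}, the weights of the tropicalization of a genus-zero CohFT class are contractions of numerical invariants, one for each vertex of the tree. Theorem \ref{thm:closed} therefore gives all genus-zero tropical ADE cycles explicitly.
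\end{remark}

\section{Vanishing and positivity of genus-zero invariants}\label{sec:structure}

The \emph{Pasquier algebra} \cite{Pasquier} is the space $H$ with the product
\[
(v*v')(a)=\frac{v(a)v'(a)}{p(a)}.
\]
It is semisimple, with unit $p$.

\begin{thm}\label{thm:structure}
The following hold for every irreducible finite Coxeter group.
\begin{enumerate}
\item The product $\circ$ at the point $t_0=h\,\eps p$ is the Pasquier product.
\item If $v_i\in H_{m_i}$ and some $m_i\le n-3$, then $w(v_1,\dots,v_n)=0$.
\item Let $\mathcal B$ be a homogeneous basis of $H$, containing $p$, in which $*$ has nonnegative structure constants. Then all invariants with insertions in $\eps\mathcal B$ are nonnegative.
\end{enumerate}
\end{thm}

Bases as in (3) are known for all groups other than $D_{2k+1}$ and $E_7$; see \cite{DLZ,Zuber,PZ}. The proof rests on a selection rule, which comes from the vanishing of the terms of low weight in Theorem \ref{thm:limit}.

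\begin{lemma}\label{lem:selection}
Let $v_i\in H_{m_i}$ for $i=1,2,3$. Then $\eta(v_1*v_2,v_3)=0$ unless $m_1+m_2+m_3=h+1+2k$ for an integer $k\ge0$. In particular $H_m*H_{m'}\subseteq\bigoplus_{l\le m+m'-1}H_l$.
\end{lemma}

\begin{proof}
Put $M=\eta(v_1*v_2,v_3)=\sum_a\eps(a)v_1(a)v_2(a)v_3(a)/p(a)$. The involution of Corollary \ref{cor:involution} multiplies $M$ by $(-1)^{h+m_1+m_2+m_3-3}$. So $M=0$ unless $m_1+m_2+m_3=h+1+2k$ with $k\in\Z$.

Suppose that $k<0$. Consider $\eps v_1,\eps v_2,\eps v_3$ together with $-k-1$ copies of $\eps p$. These $n=2-k$ vectors have total weight $h+2$, so $S_0$ vanishes on them by Theorem \ref{thm:limit}(1). In \eqref{eq:sum} we have $J=n-1$, and the sum over $I$ is $M$. Hence $M=0$.

The last statement follows because $\eta$ pairs $H_l$ perfectly with $H_{h-l}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
At $t_0$ we have $\eta(v_1\circ v_2,v_3)=\sum_k\frac1{k!}w(v_1,v_2,v_3,t_0,\dots,t_0)$, with $k$ copies of $t_0$. Since $t_0$ has weight $2$, the $k$th term vanishes unless $m_1+m_2+m_3=h+1+2k$. In that case \eqref{eq:closed} shows that it equals $\eta(v_1*v_2,v_3)$. If there is no such $k\ge0$, then $\eta(v_1*v_2,v_3)=0$ by Lemma \ref{lem:selection}. This proves (1).

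For (2) we may assume that $\sum_im_i=(n-2)(h+1)$. The sum in \eqref{eq:closed} is the standard scalar product of $\eps v_1\in H_{h-m_1}$ with $\eps v_2*\cdots*\eps v_n$. By Lemma \ref{lem:selection}, the latter lies in the span of the $H_l$ with
\[
l-1\le\sum_{i\ge2}(h-1-m_i)=h-2n+3+m_1 .
\]
The eigenspaces of $A$ are mutually orthogonal. A nonzero invariant therefore requires $h-1-m_1\le h-2n+3+m_1$, that is, $m_1\ge n-2$. The same holds for every $m_i$ by symmetry.

For (3), let $v_i=\eps b_i$ with $b_i\in\mathcal B$. The sum in \eqref{eq:closed} is the scalar product of $p$ with $b_1*\cdots*b_n$. This is the coefficient of $p$ when that product is expanded in $\mathcal B$, so it is nonnegative.
\end{proof}

\section{Explicit formulas in higher genus}\label{sec:higher}

In this section $W$ is of type ADE.

\subsection{The classes}
We use the hypergeometric series of \cite{PPZ19}, whose coefficients are
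\[
b_k(x)=\frac{1}{(-16)^k\,k!}\prod_{i=1}^k\bigl((2i-1)^2-4x^2\bigr).
\]

\begin{thm}\label{thm:class}
For $v_i\in H_{m_i}$, the class $\Omega_{g,n}(v_1,\dots,v_n)$ is the part of degree \eqref{eq:degree} of the graph sum \eqref{eq:graphs}, formed with
\[
\omega_{g,n}(v_1,\dots,v_n)=\sum_{a\in I}\eps(a)^{g-1}\,\frac{v_1(a)\cdots v_n(a)}{p(a)^{2g-2+n}},
\qquad
K(z)v=\sum_{k\ge0}b_k\Bigl(\frac mh\Bigr)z^k\,\eps^kv\quad(v\in H_m).
\]
\end{thm}

\begin{proof}
We apply Fact \ref{fact:teleman} at $t_0$, as is done for type $A$ in \cite{PPZ19}. By Theorem \ref{thm:structure}(1) the product is semisimple. Its idempotents are $p(a)\delta_a$, where $\delta_a$ is the indicator function of $a$, and they have norm $\eps(a)p(a)^2$. This gives $\omega$.

The Euler field at $t_0$ is $2\eps p$, so $U$ is multiplication by $2\eps$. Evaluate \eqref{eq:K} on $v\in H_m$ and put $x=m/h$. Since $\eps v\in H_{h-m}$, the equation becomes
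\[
2\bigl(b_{k+1}(1-x)-b_{k+1}(x)\bigr)=\bigl(k+\tfrac12-x\bigr)\,b_k(x).
\]
Factoring the differences of squares gives
\[
b_{k+1}(x)=-\frac{(2k+1-2x)(2k+1+2x)}{16(k+1)}\,b_k(x),\qquad
b_{k+1}(1-x)=\frac{(2k+1-2x)(2k+3-2x)}{16(k+1)}\,b_k(x),
\]
and the equation follows by subtraction.
\end{proof}

\subsection{Hodge integrals}

\begin{thm}\label{thm:socle}
Let $g\ge1$, $2g-2+n>0$ and $v_i\in H_{m_i}$. If $\sum_im_i=(n-1)(h+1)+2g-1$, then
\begin{equation}\label{eq:socle}
\int_{\Mbar_{g,n}}\lambda_g\lambda_{g-1}\,\Omega_{g,n}(v_1,\dots,v_n)
=\frac{|B_{2g}|}{2^g(2g)!}\cdot\frac{(2g-3+n)!}{h^{2g-3+n}}\sum_{a\in I}\eps(a)^{n-1}\frac{v_1(a)\cdots v_n(a)}{p(a)^{2g-2+n}},
\end{equation}
and otherwise the integral is zero.
\end{thm}

By \eqref{eq:degree}, the condition on the $m_i$ says that the integrand has top degree. Equivalently, the total weight is $h+2-2g$. We need the following evaluation, predicted by Faber \cite{Faber}.

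\begin{fact}[\cite{Faber,GP,Giv01,LX}]\label{fact:faber}
For $g\ge2$, the class $\lambda_g\lambda_{g-1}$ vanishes on every boundary stratum of $\Mbar_g$. If $l_1,\dots,l_k\ge0$ and $\sum_il_i=g-2$, then
\[
\int_{\Mbar_{g,k}}\lambda_g\lambda_{g-1}\prod_{i=1}^k\psi_i^{l_i+1}=\frac{|B_{2g}|}{2^{2g-1}(2g)!}\cdot\frac{(2g-3+k)!}{\prod_i(2l_i+1)!!}.
\]
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:socle}]
Suppose first that $g=1$. The class $24\lambda_1$ is the pushforward of the fundamental class of $\Mbar_{0,n+2}$, so the integral is $\frac1{24}w(v_1,\dots,v_n,\eta^{-1})$. The bivector $\eta^{-1}=\sum_a\eps(a)\,\delta_a\otimes\delta_a$ is a sum of products of homogeneous vectors of total weight $h+2$. Hence \eqref{eq:closed} applies by linearity, and it gives \eqref{eq:socle}.

Now let $g\ge2$, and consider the polynomial
\[
G(t)=\int_{\Mbar_g}\lambda_g\lambda_{g-1}\,\Omega^t_{g,0}=\sum_{n\ge0}\frac1{n!}\int_{\Mbar_{g,n}}\lambda_g\lambda_{g-1}\,\Omega_{g,n}(t,\dots,t).
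\]
It is enough to compute $G(t)$ for general $t$. We first write it as a sum of residues along the line $t-se$, and then evaluate that sum at $s=\infty$.

\medskip
\noindent\textsc{Step I.} Let $u_i$, $\partial_i$ and $K$ be taken at $t$. Put $\Delta_i=1/\eta(\partial_i,\partial_i)$ and
\[
Y_i(z)=\sum_{l\ge0}\frac{du_i(K_le)}{(2l+1)!!}\,z^l=1+O(z).
\]
By Fact \ref{fact:faber}, only the graph without edges in \eqref{eq:graphs} contributes to $G(t)$, and
\begin{align}
G(t)&=\frac{|B_{2g}|}{2^{2g-1}(2g)!}\sum_i\Delta_i^{g-1}\,[z^{g-2}]\sum_{k\ge0}\frac{(2g-3+k)!}{k!}\bigl(1-Y_i(z)\bigr)^k\nonumber\\
&=\frac{|B_{2g}|\,(2g-3)!}{2^{2g-1}(2g)!}\sum_i\Delta_i^{g-1}\,[z^{g-2}]\,Y_i(z)^{2-2g}.\label{eq:G}
\end{align}
The line $t-se$ meets the image of the mirrors exactly at $s=u_1,\dots,u_N$. Choose a point of $V$ above $t-u_ie$, and let $\alpha$ be the positive root vanishing there. Then $\alpha^2$ is a holomorphic function on $T$ near $t-u_ie$.

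\begin{claim}\label{claim:period}
Along the line $t-se$ we have $\alpha^2=-4\Delta_i^{-1}z\,Y_i(z)^2$, where $z=2(s-u_i)$.
\end{claim}

We prove the claim afterwards. The rational function $P=\sum_{\beta\in\Phi_+}\beta^{2-2g}$ is $W$-invariant, so it descends to a rational function $\bar P$ on $T$, of weight $2-2g$. The function $\bar P(t-se)$ has poles only at the $u_i$, and near $u_i$ it differs from $\alpha^{2-2g}$ by a bounded function. By Claim \ref{claim:period},
\[
\Res_{s=u_i}\bar P(t-se)\,ds=\frac{(-1)^{g-1}}{2^{2g-1}}\,\Delta_i^{g-1}\,[z^{g-2}]\,Y_i(z)^{2-2g}.
\]
Since $B_{2g}=(-1)^{g-1}|B_{2g}|$, equation \eqref{eq:G} becomes
\begin{equation}\label{eq:residues}
G(t)=\frac{B_{2g}\,(2g-3)!}{(2g)!}\sum_i\Res_{s=u_i}\bar P(t-se)\,ds .
\end{equation}

\medskip
\noindent\textsc{Step II.} The sum of the residues is the coefficient of $s^{-1}$ in the expansion of $\bar P(t-se)$ at infinity. Put $s=-\tau^{-h}$, so that $t-se=D_\tau^{-1}(e+D_\tau t)$. Let $P_d(y)$ be the component of weight $d$ in the Taylor series of $P(q+y)$. With $y_\tau$ as in Lemma \ref{lem:linear},
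\[
\bar P(t-se)=\tau^{2g-2}\,P\bigl(q+D_\tau y_\tau(t)\bigr)=\sum_{d\ge0}\tau^{d+2g-2}\,P_d\bigl(y_\tau(t)\bigr).
\]
The Taylor coefficients of $P$ are
\begin{equation}\label{eq:taylor}
\partial_{v_1}\cdots\partial_{v_n}P(q)=(-1)^n\frac{(2g-3+n)!}{(2g-3)!}\,S_g(v_1,\dots,v_n).
\end{equation}
If the $v_i$ have total weight $d$, then $J=n-(d+2g-2)/h$ in Corollary \ref{cor:sum}. So $P_d=0$ unless $h$ divides the positive integer $d+2g-2$. The lowest power of $\tau$ that can occur is therefore $\tau^h=-s^{-1}$. By Lemma \ref{lem:linear} its coefficient is $P_{h+2-2g}(t)$. Now \eqref{eq:residues} gives
\[
G=-\frac{B_{2g}\,(2g-3)!}{(2g)!}\,P_{h+2-2g}.
\]
By \eqref{eq:taylor}, the left side of \eqref{eq:socle} equals $(-1)^{n-1}\frac{B_{2g}}{(2g)!}(2g-3+n)!\,S_g(v_1,\dots,v_n)$. Applying \eqref{eq:sum} with $J=n-1$ gives the right side.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:period}]
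This is Givental's expansion of a vanishing period in terms of the $R$-matrix \cite{Giv03}; we verify it in our conventions. Write $\theta=du_i\in T^*$, and let $\varphi$ be the differential of $\alpha$ at $t-se$. The $i$th eigenvalue of $U$ at that point is $-z/2$. By \eqref{eq:local} we can write
\[
\varphi=\gamma\sum_{k\ge0}\frac{z^{k-1/2}}{(2k-1)!!}\,\varphi_k,\qquad\varphi_k\in T^*,\quad\varphi_0=\theta,
\]
with $\gamma\ne0$ and $(-1)!!=1$. Substituting into \eqref{eq:GM} gives
\begin{equation}\label{eq:recursion}
\varphi_{k+1}\,\bigl(U(t)-u_i\bigr)=\varphi_k\,(k-\mu).
\end{equation}
Since $\theta\,U(t)=u_i\theta$, equation \eqref{eq:K} shows that the covectors $\theta K_k$ also satisfy \eqref{eq:recursion}.

We show by induction that $\varphi_k=\theta K_k$. Let $k\ge1$, and assume this for $k-1$. Then $\varphi_k-\theta K_k$ is annihilated by $U(t)-u_i$, so it equals $b\theta$ for a scalar $b$. Evaluate \eqref{eq:recursion} on $\partial_i$ for both sequences and subtract. The result is $b\,(k-\theta(\mu\partial_i))=0$. But $\theta$ is proportional to $\eta(\partial_i,\cdot)$ and $\mu$ is skew, so $\theta(\mu\partial_i)=0$. Hence $b=0$.

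Along the line we have $2\,d\alpha/dz=-\varphi(e)$, and $\alpha=0$ at $z=0$. Integrating gives $\alpha=-\gamma z^{1/2}Y_i(z)$. To find $\gamma$, use Fact \ref{fact:frob}(2) and (3) to write
\[
2=(\alpha,\alpha)=\sum_l(u_l-s)\,\Delta_l\,\varphi(\partial_l)^2 .
\]
As $z\to0$, the term $l=i$ tends to $-\gamma^2\Delta_i/2$ and the other terms tend to zero. So $\gamma^2=-4/\Delta_i$.
\end{proof}

\begin{ex}
Take $W=A_3$, $g=3$ and $n=0$. Then $p^2=(\frac14,\frac12,\frac14)$, the sum in \eqref{eq:socle} is $16-4+16=28$, and Witten's $4$-spin class satisfies
\[
\int_{\Mbar_3}\lambda_3\lambda_2\,\Omega_{3,0}=\frac{1/42}{8\cdot720}\cdot\frac{3!}{4^3}\cdot28=\frac1{92160}.
\]
As a check, the graph sum of Theorem \ref{thm:class} restricts to $-b_1(\frac14)\cdot28\,\kappa_1=\frac{21}{16}\kappa_1$ on $M_3$, and Fact \ref{fact:faber} gives $\int\lambda_3\lambda_2\kappa_1=1/120960$. The product is again $1/92160$.
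\end{ex}

\begin{remark}
When $h=2g-2$, the class $\Omega_{g,0}$ is tautological of degree $g-2$. In this degree the tautological ring of $M_g$ is spanned by $\kappa_{g-2}$, which pairs nontrivially with $\lambda_g\lambda_{g-1}$ \cite{Looijenga,Faber}. Theorem \ref{thm:socle} then determines the restriction of the class to $M_g$. This applies to the $(2g-2)$-spin class and the $D_g$ class, and to the classes of $E_6$, $E_7$ and $E_8$ in genus $7$, $10$ and $16$.
\end{remark}

\begin{thebibliography}{FFJMR16}

\bibitem[Abr09]{Abriani} D.~Abriani, \emph{Frobenius manifolds associated to Coxeter groups of type $E_7$ and $E_8$}, arXiv:0910.5453.

\bibitem[Bou68]{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[CKS24]{CKS} R.~Cavalieri, T.~L. Kelly, and R.~Silversmith, \emph{Genus-zero $r$-spin theory}, Moduli \textbf{1} (2024), e7.

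\bibitem[DLZ93]{DLZ} P.~Di~Francesco, F.~Lesage, and J.-B. Zuber, \emph{Graph rings and integrable perturbations of $N=2$ superconformal theories}, Nuclear Phys. B \textbf{408} (1993), 600--634.

\bibitem[Dub96]{Dub96} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. \textbf{1620}, Springer, 1996, 120--348.

\bibitem[Dub99]{Dub99} B.~Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, in: The Painlev\'e property, Springer, 1999; arXiv:math/9803107.

\bibitem[Dub04]{Dub04} B.~Dubrovin, \emph{On almost duality for Frobenius manifolds}, Amer. Math. Soc. Transl. Ser. 2 \textbf{212} (2004), 75--132.

\bibitem[Fab99]{Faber} C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in: Moduli of curves and abelian varieties, Vieweg, 1999, 109--129.

\bibitem[FFJMR16]{FFJMR} H.~Fan, A.~Francis, T.~Jarvis, E.~Merrell, and Y.~Ruan, \emph{Witten's $D_4$ integrable hierarchies conjecture}, Chinese Ann. Math. Ser. B \textbf{37} (2016), 175--192.

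\bibitem[FJR13]{FJR} H.~Fan, T.~Jarvis, and Y.~Ruan, \emph{The Witten equation, mirror symmetry, and quantum singularity theory}, Ann. of Math. \textbf{178} (2013), 1--106.

\bibitem[FV07]{FV} M.~V. Feigin and A.~P. Veselov, \emph{Logarithmic Frobenius structures and Coxeter discriminants}, Adv. Math. \textbf{212} (2007), 143--162; arXiv:math-ph/0512095.

\bibitem[GP98]{GP} E.~Getzler and R.~Pandharipande, \emph{Virasoro constraints and the Chern classes of the Hodge bundle}, Nuclear Phys. B \textbf{530} (1998), 701--714.

\bibitem[Giv01]{Giv01} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001), 551--568.

\bibitem[Giv03]{Giv03} A.~Givental, \emph{$A_{n-1}$ singularities and $n$KdV hierarchies}, Mosc. Math. J. \textbf{3} (2003), 475--505.

\bibitem[KM23]{KM} Y.~Konishi and S.~Minabe, \emph{Satake's good basic invariants for finite complex reflection groups}, arXiv:2307.07897.

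\bibitem[LW92]{LW} W.~Lerche and N.~P. Warner, \emph{Solitons in integrable $N=2$ supersymmetric Landau--Ginzburg models}, in: Strings and Symmetries 1991, World Scientific, 1992.

\bibitem[LX09]{LX} K.~Liu and H.~Xu, \emph{A proof of the Faber intersection number conjecture}, J. Differential Geom. \textbf{83} (2009), 313--335.

\bibitem[Loo95]{Looijenga} E.~Looijenga, \emph{On the tautological ring of $M_g$}, Invent. Math. \textbf{121} (1995), 411--419.

\bibitem[NY98]{NY} M.~Noumi and Y.~Yamada, \emph{Notes on the flat structures associated with simple and simply elliptic singularities}, in: Integrable systems and algebraic geometry, World Scientific, 1998, 373--383.

\bibitem[PPZ15]{PPZ15} R.~Pandharipande, A.~Pixton, and D.~Zvonkine, \emph{Relations on $\Mbar_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. \textbf{28} (2015), 279--309.

\bibitem[PPZ19]{PPZ19} R.~Pandharipande, A.~Pixton, and D.~Zvonkine, \emph{Tautological relations via $r$-spin structures}, J. Algebraic Geom. \textbf{28} (2019), 439--496.

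\bibitem[Pas87]{Pasquier} V.~Pasquier, \emph{Operator content of the ADE lattice models}, J. Phys. A \textbf{20} (1987), 5707--5717.

\bibitem[PZ95]{PZ} V.~B. Petkova and J.-B. Zuber, \emph{On structure constants of $sl(2)$ theories}, Nuclear Phys. B \textbf{438} (1995), 347--372.

\bibitem[Sai93]{Saito} K.~Saito, \emph{On a linear structure of the quotient variety by a finite reflexion group}, Publ. Res. Inst. Math. Sci. \textbf{29} (1993), 535--579.

\bibitem[Sat20]{Satake} I.~Satake, \emph{Good basic invariants and Frobenius structures}, arXiv:2004.01871.

\bibitem[Ste59]{Steinberg} R.~Steinberg, \emph{Finite reflection groups}, Trans. Amer. Math. Soc. \textbf{91} (1959), 493--504.

\bibitem[Tel12]{Teleman} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012), 525--588.

\bibitem[Zub94]{Zuber} J.-B. Zuber, \emph{On Dubrovin topological field theories}, Modern Phys. Lett. A \textbf{9} (1994), 749--760; arXiv:hep-th/9312209.

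\end{thebibliography}
\end{document}
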